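\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian polynomials with bounded individual degrees]
{A short proof of Kosov's estimate for Gaussian polynomials
with bounded individual degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kosov's dimension-free bound for the
$L^1$ modulus of continuity of the density of a Gaussian polynomial
whose degree in each variable is bounded.
The proof iterates one inequality for polynomials of a single variable,
uses no earlier regularity theorem, and gives an explicit constant.
\end{abstract}

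\maketitle

\section{Introduction}

Let $X=(X_1,\ldots,X_n)$ have independent $\mathcal N(0,1)$ coordinates.
This note concerns the density $\varrho_f$ of $f(X)$, where
\begin{equation}\label{poly}
f(x)=\sum_{\alpha\in\{0,\ldots,m\}^n}a_\alpha\,
x_1^{\alpha_1}\cdots x_n^{\alpha_n}
\end{equation}
is a non-constant real polynomial. Its regularity is measured by
$$
\omega(\varrho_f,\varepsilon):=\sup_{|h|\le\varepsilon}
\int_{\mathbb R}|\varrho_f(s+h)-\varrho_f(s)|\,ds .
$$
Writing $|\alpha|=\alpha_1+\ldots+\alpha_n$, we put
$$
d[f]:=\max\{|\alpha|\colon a_\alpha\ne0\},\qquad
a[f]:=\max\{|a_\alpha|\colon |\alpha|=d[f]\}.
$$

For $d[f]\le d$, Bogachev, Kosov, and Zelenov \cite{BKZ} showed that
$\omega(\varrho_f,\varepsilon)=O(\varepsilon^{1/d})$, that is,
$\varrho_f$ has Nikolskii--Besov smoothness of order $1/d$.
Kosov \cite{Kos18} obtained the uniform estimate
\begin{equation}\label{general}
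\omega(\varrho_f,\varepsilon)\le
C(d)\,[\operatorname{Var}f(X)]^{-1/(2d)}\varepsilon^{1/d}.
\end{equation}
He then found that, up to a logarithm, the exponent is governed by $m$
rather than by $d$ \cite[Theorem 1.1]{Kos22}.
Our purpose is a short, self-contained proof of that theorem,
which we state with the constant that our proof provides.

\begin{theorem}\label{T-main}
Let $m,d,n\in\mathbb N$ and $d\ge m$. For every non-constant polynomial
$f$ of the form \eqref{poly} with $d[f]\le d$, the random variable $f(X)$
has a density $\varrho_f$, and for all $\varepsilon>0$
$$
\omega(\varrho_f,\varepsilon)\le
C(m,d)\,(\varepsilon/a[f])^{1/m}
\bigl[|\ln(\varepsilon/a[f])|^{d-m}+1\bigr],
$$
where $C(m,d)=e\,m\,(16m^2)^{d-m+1}$.
\end{theorem}

The proof in \cite{Kos22} is an induction on $d$ that removes one variable
of a leading monomial at a time. It works with a second modulus of
continuity, whose concavity and equivalence to $\omega$ come from
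\cite{Kos19}. Both the base and the step use the estimate \eqref{general},
together with lower bounds for the variance. In the step, an independent
Gaussian noise is added to make a singular integral converge. This leaves
the unknown modulus on both sides of the inequality, and a summation over
scales is needed to remove it. The later extension to product measures
\cite[Theorem 1.7]{Kos25} follows the same inductive approach. It starts
from an analogue of \eqref{general} for convex bodies, proved by
localization, and from the variance bound of Glazer and
Mikulincer~\cite{GM}.

We retain two ideas from \cite{Kos22}: the choice of the variable to be
removed, and the use of the inductive hypothesis as a small ball estimate.
Everything else listed above is replaced by three observations.

\begin{enumerate}
\item For $n=1$ the density is a sum of at most $2m$ monotone pieces.
The $L^1$ distance from such a piece to its shift by $h$ is exactly
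twice its mass on an interval of length $h$. So no integration by parts
is needed.
\item The resulting bound can be kept in the form
$\min\{1,(h/|b|)^{1/m}\}=P(|b|U^m<h)$, where $b$ is a coefficient and
$U$ is uniform on $(0,1)$. This can be averaged over a random $b$ without
smoothing, and the average is again a small ball probability.
Each step of the induction just adds one uniform factor.
\item The base of the induction is the same one-dimensional inequality,
applied along a suitable direction.
\end{enumerate}

The individual tools are classical. The identity for monotone densities is
folklore, covering a sublevel set by discs around the roots is a crude form
of Cartan's lemma, and passing from a mixed derivative to a directional one
is familiar from the multidimensional van der Corput lemma
\cite[Chapter VIII]{Stein}. Abakumov, Friedland, and Yomdin \cite{AFY}
used the recursion for products of uniform variables to bound the
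concentration function of multi-affine polynomials ($m=1$) on the cube.
None of the cited results is used in our proof.

One motivation of \cite{Kos22} was an estimate for characteristic functions
due to G\"otze, Prokhorov, and Ulyanov \cite{GPU}.
In Section \ref{S-appl} we recover Kosov's dimension-free version of it.
We also lower the power of the logarithm when a leading monomial involves
few variables.

\section{Definitions, notation, and a one-dimensional lemma}

Below, $Z$ is a standard Gaussian random variable and $\gamma$ is its
density. Since
$(1+|t|)e^{-t^2/2}\le e^{|t|-t^2/2}\le\sqrt e<\sqrt{2\pi}$, we have
$\gamma(t)\le(1+|t|)^{-1}$.
The random variables $U,U_0,U_1,\ldots$ are uniform on $(0,1)$,
independent of each other and of all other random variables.
The sum $-\ln U_0-\ldots-\ln U_r$ has the gamma density $t^re^{-t}/r!$, so
\begin{equation}\label{unif}
P(U_0\cdots U_r<s)\le s\sum_{i=0}^r\frac{|\ln s|^i}{i!},\qquad s>0.
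\end{equation}
Indeed, this is an equality for $s\le1$ and is trivial for $s>1$.

\begin{definition}
For a random variable $W$ and $h>0$, let
$$
\Delta(W,h):=\sup_{\varphi}\mathbb E\bigl[\varphi(W+h)-\varphi(W)\bigr],
$$
where $\varphi$ ranges over the Borel functions $\mathbb R\to[-1,1]$.
\end{definition}

Always $\Delta(W,h)\le2$. If $W$ has a density $\varrho$, then
$\Delta(W,h)=\int|\varrho(s+h)-\varrho(s)|\,ds$, so that
$\omega(\varrho,\varepsilon)=\sup_{0<h\le\varepsilon}\Delta(W,h)$.
The choice $\varphi=\mathbf 1_{[h,\infty)}-\mathbf 1_{(-\infty,0)}$, for which
$\varphi(\cdot+h)-\varphi=\mathbf 1_{[-h,h)}$, gives
\begin{equation}\label{ball}
P(|W|<h)\le\Delta(W,h).
\end{equation}

\begin{lemma}\label{L}
Let $W=B_0+B_1Z+\ldots+B_mZ^m$, where the real random vector
$(B_0,\ldots,B_m)$ is independent of $Z$, and let $1\le j\le m$.
Then, with $K:=16m^2$,
$$
\Delta(W,h)\le K\,P\bigl(|B_j|\,U^m<h\bigr)\qquad\text{for all }h>0.
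$$
If $B_j\ne0$ almost surely, then $W$ has a density.
\end{lemma}

\begin{proof}
Conditioning on the coefficients, we may assume that $W=p(Z)$ for a fixed
polynomial $p(t)=b_0+\ldots+b_mt^m$. Since $\Delta\le2\le K$, the case
$b_j=0$ is trivial. Otherwise the right-hand side equals
$K\min\{1,\delta\}$, where $\delta:=(h/|b_j|)^{1/m}$, and it suffices to
show that $p(Z)$ has a density and $\Delta(p(Z),h)\le K\delta$.

We first check that
\begin{equation}\label{conc}
P\bigl(|p(Z)-c|\le h\bigr)\le4m\delta\qquad\text{for all }c\in\mathbb R.
\end{equation}
We may assume that $\delta\le1/2$ and, since $j\ge1$, that $c=0$.
Write $p(t)=b\prod_{i=1}^k(t-z_i)$ with $z_i\in\mathbb C$ and $1\le k\le m$.
Expanding the product gives $|b_j|\le|b|\prod_i(1+|z_i|)$, whence
$$
h=\delta^m|b_j|\le|b|\prod_{i=1}^k\bigl[\delta(1+|z_i|)\bigr].
$$
Thus $|p(t)|\le h$ forces $|t-z_i|\le\delta(1+|z_i|)$ for some $i$.
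For a given $i$, the real $t$ with this property form a set of length at most
$2\delta(1+|z_i|)$, on which $\gamma(t)\le(1+|t|)^{-1}\le2(1+|z_i|)^{-1}$.
This set has Gaussian measure at most $4\delta$, and \eqref{conc} follows.

Next, $(\gamma/p')'=-\gamma\cdot(tp'+p'')/(p')^2$, and the polynomial
$p'\cdot(tp'+p'')$ has degree $2k-1$. Its real zeros cut the line into at
most $2m$ open intervals $J$, on each of which both $p$ and $\gamma/|p'|$
are strictly monotone. Hence $p(Z)$ has the density $\sum_Ju_J$, where
$u_J$ is the monotone function $(\gamma/|p'|)\circ(p|_J)^{-1}$ on the
interval $p(J)$ and is zero elsewhere.

Suppose that $u=u_J$ decreases on $p(J)$. As $u$ is positive there and
integrable, the left endpoint $c$ of $p(J)$ is finite. So $u$ vanishes on
$(-\infty,c]$ and is non-increasing on $(c,\infty)$, and
\begin{align*}
\int_{\mathbb R}|u(s+h)-u(s)|\,ds
&=\int_{c-h}^cu(s+h)\,ds+\int_c^\infty\bigl(u(s)-u(s+h)\bigr)\,ds\\
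&=2\int_c^{c+h}u(s)\,ds\le8m\delta
\end{align*}
by \eqref{conc}. The increasing case is symmetric.
Summing over $J$ gives $\Delta(p(Z),h)\le16m^2\delta$.
\end{proof}

\section{Proof of Theorem \ref{T-main}}

We prove the following statement by induction on $r\ge0$.

\smallskip
{\it If $f$ has the form \eqref{poly}, in any number of variables, and
$1\le d[f]\le m+r$, then $f(X)$ has a density and, for all $h>0$,}
\begin{equation}\label{claim}
\Delta(f(X),h)\le mK^{r+1}\,P\bigl(a[f]\,(U_0\cdots U_r)^m<h\bigr).
\end{equation}

Put $k=d[f]$ and $a=a[f]$. Fix a monomial $x_{i_1}\cdots x_{i_k}$
(the indices may repeat) whose coefficient in $f$ is $\pm a$.

\smallskip
{\it The case $k\le m$.} This case includes the base $r=0$.
Let $H$ be the homogeneous part of $f$ of degree $k$, and let
$e_1,\ldots,e_n$ be the standard basis. We have the polarization identity
$$
2^{-k}\sum_{\xi\in\{-1,1\}^k}\xi_1\cdots\xi_k\,
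H(\xi_1e_{i_1}+\ldots+\xi_ke_{i_k})=\partial_{i_1}\cdots\partial_{i_k}H,
$$
since both sides equal the coefficient of $t_1\cdots t_k$ in
$H(t_1e_{i_1}+\ldots+t_ke_{i_k})$. The right-hand side is a non-zero integer
multiple of $a$. Hence $|H(w)|\ge a$ for some $w$ with $0<|w|\le k$, and the
unit vector $v=w/|w|$ satisfies $|H(v)|\ge k^{-k}a\ge m^{-m}a$.

Write $X=Y+Zv$, where $Z=\langle X,v\rangle$ is standard Gaussian and
independent of $Y$. Then $f(Y+Zv)$ is a polynomial in $Z$ of degree $k$,
with coefficients depending only on $Y$ and with leading coefficient $H(v)$.
By Lemma \ref{L}, $f(X)$ has a density and
$$
\Delta(f(X),h)\le K\min\{1,\,m(h/a)^{1/m}\}\le mK\,P(aU_0^m<h).
$$
This implies \eqref{claim} for every $r$, because $U_0\cdots U_r\le U_0$.

\smallskip
{\it The case $k>m$.} Here $r\ge1$ and $n\ge2$. After renumbering, $x_n$
occurs in the chosen monomial with an exponent $j\in\{1,\ldots,m\}$.
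Let $g(x_1,\ldots,x_{n-1})$ be the coefficient of $x_n^j$ in $f$.
The terms of $x_n^jg$ are terms of $f$, and the chosen one is among them.
Hence $g$ has the form \eqref{poly},
$$
a[g]=a,\qquad 1\le d[g]=k-j\le m+r-1 .
$$
By the inductive hypothesis, $G:=g(X_1,\ldots,X_{n-1})$ has a density, so
$G\ne0$ almost surely. Lemma \ref{L} with $Z=X_n$ shows that $f(X)$ has a
density and
\begin{equation}\label{step}
\Delta(f(X),h)\le K\int_0^1P\bigl(|G|<hu^{-m}\bigr)\,du .
\end{equation}
By \eqref{ball} and the inductive hypothesis, the integrand is at most
$$
\Delta(G,hu^{-m})\le mK^r\,P\bigl(a\,(U_0\cdots U_{r-1}u)^m<h\bigr).
$$
Integrating in $u$ gives \eqref{claim} and completes the induction.

\smallskip
Finally, take $r=d-m$, $s=(\varepsilon/a)^{1/m}$, and
$L=|\ln(\varepsilon/a)|$. The right-hand side of \eqref{claim} is
non-decreasing in $h$, and $|\ln s|^i\le L^r+1$ for $0\le i\le r$.
Therefore \eqref{unif} yields
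$$
\omega(\varrho_f,\varepsilon)\le mK^{r+1}P(U_0\cdots U_r<s)
\le e\,mK^{r+1}\,s\,(L^r+1),
$$
which is the assertion of Theorem \ref{T-main}.\qed

\section{Applications}\label{S-appl}

We record two by-products. The first is the bound for characteristic
functions from \cite[Corollary 4.1]{Kos22}, now with an explicit constant.

\begin{corollary}
Under the assumptions of Theorem \ref{T-main}, for all $t\ne0$,
$$
\bigl|\mathbb E e^{itf(X)}\bigr|\le
2C(m,d)\,|a[f]\,t|^{-1/m}\Bigl[\bigl|\ln|a[f]\,t|\bigr|^{d-m}+1\Bigr].
$$
\end{corollary}

\begin{proof}
The shift by $\pi/t$ changes the sign of $e^{its}$ and is a composition of
four shifts of length less than $1/|t|$. Hence
$$
2\bigl|\mathbb E e^{itf(X)}\bigr|
=\Bigl|\int_{\mathbb R}e^{its}
\bigl(\varrho_f(s)-\varrho_f(s+\pi/t)\bigr)\,ds\Bigr|
\le4\,\omega(\varrho_f,1/|t|),
$$
and Theorem \ref{T-main} applies.
\end{proof}

The second comes from counting variables instead of degrees.

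\begin{proposition}\label{P}
Let $f$ have the form \eqref{poly}. Suppose that some monomial of degree
$d[f]$ has coefficient $b\ne0$ and involves exactly $q\ge1$ distinct
variables. Then, for all $\varepsilon>0$,
$$
\omega(\varrho_f,\varepsilon)\le
e\,(16m^2)^q\,(\varepsilon/|b|)^{1/m}
\bigl[|\ln(\varepsilon/|b|)|^{q-1}+1\bigr].
$$
\end{proposition}

\begin{proof}
By \eqref{unif}, it suffices to show that
$$
\Delta(f(X),h)\le K^qP\bigl(|b|\,(U_1\cdots U_q)^m<h\bigr).
$$
Let $x_n$ occur in the given monomial with exponent $j\ge1$, and let $g$ be
the coefficient of $x_n^j$ in $f$. If $q=1$, then $j=d[f]$, so $g\equiv b$
and Lemma \ref{L} gives the bound. If $q>1$, then $g$ satisfies the
hypothesis with the same $b$ and with $q-1$ in place of $q$. The bound then
follows by induction from \eqref{step} and \eqref{ball}.
\end{proof}

For $f=(x_1\cdots x_q)^m$, Proposition \ref{P} has the logarithm to the
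power $q-1$, whereas Theorem \ref{T-main} has the power $m(q-1)$.
The former is exact. Indeed, the density of $|X_i|$ is at least $2\gamma(1)$
on $(0,1)$, so \eqref{ball} and the equality in \eqref{unif} give, for
$0<\varepsilon<1$,
$$
\omega(\varrho_f,\varepsilon)\ge
(2\gamma(1))^qP\bigl(U_1\cdots U_q<\varepsilon^{1/m}\bigr)
\ge\frac{(2\gamma(1))^q}{m^{q-1}(q-1)!}\,
\varepsilon^{1/m}|\ln\varepsilon|^{q-1}.
$$

\begin{thebibliography}{9}

\bibitem{AFY}
E. Abakumov, O. Friedland, Y. Yomdin,
{\it Product-profile anti-concentration for block-structured multi-affine
polynomials}, preprint (2026), arXiv:2609.19473.

\bibitem{BKZ}
V. I. Bogachev, E. D. Kosov, G. I. Zelenov,
{\it Fractional smoothness of distributions of polynomials and a fractional
analog of the Hardy--Landau--Littlewood inequality},
Trans. Amer. Math. Soc. {\bf 370} (2018), 4401--4432.

\bibitem{GM}
I. Glazer, D. Mikulincer,
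{\it Anti-concentration of polynomials: dimension-free covariance bounds and
decay of Fourier coefficients},
J. Funct. Anal. {\bf 283} (2022), arXiv:2108.04268.

\bibitem{GPU}
F. G\"otze, Yu. V. Prokhorov, V. V. Ulyanov,
{\it Bounds for characteristic functions of polynomials in asymptotically
normal random variables},
Russian Math. Surveys {\bf 51}:2 (1996), 181--204.

\bibitem{Kos18}
E. D. Kosov,
{\it Fractional smoothness of images of logarithmically concave measures
under polynomials},
J. Math. Anal. Appl. {\bf 462} (2018), 390--406.

\bibitem{Kos19}
E. D. Kosov,
{\it Besov classes on finite and infinite dimensional spaces},
Sb. Math. {\bf 210} (2019), 663--692.

\bibitem{Kos22}
E. D. Kosov,
{\it Distributions of polynomials in Gaussian random variables under
structural constraints}, arXiv:2007.12742 (2020); published as
{\it Distributions of polynomials in Gaussian random variables under
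constraints on the powers of variables},
Funct. Anal. Appl. {\bf 56}:2 (2022), 101--109.
Our references are to the arXiv version.

\bibitem{Kos25}
E. D. Kosov,
{\it Oscillatory integrals with polynomial phase and regularity of
distributions}, preprint (2025), arXiv:2511.02679.

\bibitem{Stein}
E. M. Stein,
{\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\end{thebibliography}

\end{document}
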